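# Counting covered integers: a short proof of the avalanche–canyon–hill theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combe and Giraudo proved that their three Fuss–Catalan posets (avalanches, canyons and hills) form a chain of order extensions. We give a half-page proof from the definitions, with the same hypotheses and the same maps. It rests on one formula: the $i$-th letter of the hill associated with a canyon $u$ is the number of integers covered by the intervals $(k-u_k,k]$, $k\le i$. The proof also determines exactly which range maps satisfy the theorem. We then give a short proof of the other principal result of their paper, the classification of the cliff algebras.

## 1. The theorem and its history

Let $\mathbb N=\{0,1,2,\dots\}$. All intervals $(a,b]$ and $[a,b]$ of numbers are intervals of integers. Words over $\mathbb N$ of equal length are ordered componentwise.

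A *range map* is a map $\delta:\{1,2,\dots\}\to\mathbb N$. A word $u$ is a *cliff* if $u_i\le\delta(i)$ for all $i$. We call a word $u$, whether or not it is a cliff, a *canyon* if
$$u_{i-j}\le u_i-j\qquad\text{whenever }1\le j\le u_i\text{ and }j<i.$$
Combe and Giraudo [CG20, CG22] introduced three subposets of $\mathbb N^n$:

- $\mathsf{Av}_\delta(n)$, the *avalanches*: words $x$ with $x_1+\dots+x_i\le\delta(i)$ for all $i$;
- $\mathsf{Ca}_\delta(n)$: the cliffs that are canyons;
- $\mathsf{Hi}_\delta(n)$, the *hills*: weakly increasing cliffs.

For $\delta(i)=m(i-1)$, hills encode $m$-Dyck paths and are counted by the Fuss–Catalan numbers. For $m=1$, the hills form the Stanley lattice and $\mathsf{Ca}_\delta(n)$ is the Tamari lattice [HT72, Pa86].

For $S=\mathsf{Ca}_\delta$ or $S=\mathsf{Hi}_\delta$, the *elevation map* is defined on $u\in S$ by
$$e_S(u)_i=\#\{a\in\mathbb N:\ a<u_i,\ \ u_1\cdots u_{i-1}a\in S\}.$$
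For a hill this number is $u_i-u_{i-1}$, where $u_0=0$. Thus $e_{\mathsf{Hi}}$ is a bijection $\mathsf{Hi}_\delta(n)\to\mathsf{Av}_\delta(n)$ whose inverse takes partial sums.

The main theorem, the "interaction" in the title of [CG22], is the following.

**Theorem A** ([CG22, Theorem 2.4.2 and diagram (2.4.1)]). *Let $\delta$ be strictly increasing and $n\ge0$. Then $e_{\mathsf{Ca}}$ is a bijection from $\mathsf{Ca}_\delta(n)$ onto $\mathsf{Av}_\delta(n)$, and both maps in*
$$\mathsf{Av}_\delta(n)\xrightarrow{\ e_{\mathsf{Ca}}^{-1}\ }\mathsf{Ca}_\delta(n)\xrightarrow{\ e_{\mathsf{Hi}}^{-1}\circ\, e_{\mathsf{Ca}}\ }\mathsf{Hi}_\delta(n)$$
*are order-preserving bijections.*

Statement numbers in [CG22] refer to its arXiv version.

**Previous proofs.** That the Stanley lattice extends the Tamari lattice is classical; see [BB09], and [H26, Proposition 2.8] for a recent short proof. This concerns only the second arrow, for $\delta(i)=i-1$. Ceballos and Chenevière [CC23] study a related family of lattices, defined by rotations of paths, which contains the $\nu$-Tamari and $\nu$-Dyck lattices.

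The only proof of the full theorem that I know is the one in [CG22]. It runs through eleven numbered statements: 1.3.10–1.3.12, 2.2.2, 2.3.2–2.3.6, 2.4.1 and 2.4.2. It classifies pairs of indices as independent, hindered or dominated. It then introduces an operator $\mathrm d$ that erases dominated letters, and studies the weight of $\mathrm d(u)$ by several inductions. One further induction, needed for the first arrow, is left to the reader.

**What is new.**

1. We prove the formula
$$\big(e_{\mathsf{Hi}}^{-1}\circ e_{\mathsf{Ca}}\big)(u)_i=\Big|\bigcup_{k\le i}(k-u_k,\,k]\Big|.$$
The right side is visibly monotone in $u$ and visibly bounded. This removes the operator $\mathrm d$, the classification of index pairs and all the weight lemmas. Section 2 is the entire proof of Theorem A and uses no outside result.
2. We replace "strictly increasing" by a necessary and sufficient condition (Section 3).
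3. We reprove the classification of the cliff algebras (Section 4). The associativity criterion needs no computation with the coproduct. We also supply an argument for the infinite generation of the relations in type D, which is stated in [CG22] but not covered by the lemmas cited for it.

## 2. Proof of Theorem A

For a word $u\in\mathbb N^n$ put $U_0=\varnothing$ and
$$U_i=\bigcup_{k=1}^{i}(k-u_k,\,k]\ \subseteq\ \mathbb Z .$$
For a second word $v$ we write $V_i$.

**Step 1: the allowed letters.** Suppose $u_1\cdots u_{i-1}$ is a canyon. Appending a letter $a$ violates the canyon condition exactly when some $k<i$ satisfies $i-k\le a$ and $u_k>a-(i-k)$. These two inequalities say that $i-a\in(k-u_k,k]$. So the set of letters that may be appended is
$$A_i(u)=\{a\in\mathbb N:\ i-a\notin U_{i-1}\}.\tag{1}$$
This set is infinite and depends only on $u_1,\dots,u_{i-1}$.

For a canyon $u$, let $e(u)_i$ be the *rank* of $u_i$ in $A_i(u)$, that is, the number of smaller elements. Each rank in $\mathbb N$ is attained by exactly one allowed letter. Choosing letters from left to right, we see that $e$ is a bijection from all canyons of length $n$ onto $\mathbb N^n$. On $\mathsf{Ca}_\delta(n)$ it equals $e_{\mathsf{Ca}}$, since a letter $a<u_i$ automatically satisfies $a\le\delta(i)$.

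**Step 2: the formula.** By (1), the map $a\mapsto i-a$ sends $\{a\in A_i(u):a<u_i\}$ bijectively onto $(i-u_i,i]\setminus U_{i-1}=U_i\setminus U_{i-1}$. Therefore
$$e(u)_1+\dots+e(u)_i=|U_i|.\tag{2}$$

**Step 3: the bounds.** Let $u$ be a canyon. If $e(u)$ is an avalanche, then $u_i\le|U_i|\le\delta(i)$ for all $i$, so $u$ is a cliff.

Conversely, let $u$ be a cliff. Since $\delta$ is strictly increasing, $k-u_k\ge k-\delta(k)\ge i-\delta(i)$ for $k\le i$. Hence $U_i\subseteq(i-\delta(i),i]$, so $|U_i|\le\delta(i)$, and $e(u)$ is an avalanche by (2).

Thus $e_{\mathsf{Ca}}$ is a bijection onto $\mathsf{Av}_\delta(n)$, and both arrows are bijections.

**Step 4: the orders.** By (2), the second arrow is $u\mapsto(|U_1|,\dots,|U_n|)$. It preserves order because $u\le v$ implies $U_i\subseteq V_i$.

For the first arrow, let $e(u)\le e(v)$, and assume inductively that $u_k\le v_k$ for all $k<i$. Then $U_{i-1}\subseteq V_{i-1}$, so $A_i(v)\subseteq A_i(u)$ by (1). Hence $v_i$ belongs to $A_i(u)$, and its rank there is at least $e(v)_i\ge e(u)_i$. This gives $v_i\ge u_i$. ∎

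**Example.** For the canyon $u=020103$, the nonempty intervals are $\{1,2\}$, $\{4\}$ and $\{4,5,6\}$. Counting the newly covered integers at each step gives the avalanche $020102$. Counting all covered integers gives the hill $022335$.

**Credit and comparison.** Reading a Tamari code as a family of intervals is classical [HT72, Pa86]. A version of (1), expressed through $\mathrm d(u)$, is [CG22, Lemma 2.3.3]. The rank comparison in Step 4 is the idea of [CG22, Proposition 1.3.12]. The simplification comes from keeping the whole union $U_i$, overlaps included, and using (2).

Formula (2) also repairs a step. The induction for [CG22, Lemma 2.4.1] infers $u_n>v_n$ from what in our notation is $|U_{n-1}|\le|V_{n-1}|$ and $|U_n|>|V_n|$. This inference fails for $u=01002$ and $v=00012$. The lemma itself is true, by the first paragraph of Step 4.

## 3. The exact hypothesis

**Proposition.** *Let $\delta$ be any range map and $n\ge0$. The conclusion of Theorem A holds if*
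$$\delta(i)\ge\delta(k)+i-k-1\qquad\text{whenever }1\le k<i\le n\text{ and }\delta(k)>0.\tag{3}$$
*If (3) fails, then $|\mathsf{Ca}_\delta(n)|>|\mathsf{Av}_\delta(n)|=|\mathsf{Hi}_\delta(n)|$, so no such chain of bijections exists.*

*Proof.* Section 2 used the hypothesis on $\delta$ only to show that $|U_i|\le\delta(i)$ for $u\in\mathsf{Ca}_\delta(n)$. In particular, for every $\delta$ the map $e_{\mathsf{Ca}}$ is injective and its image contains $\mathsf{Av}_\delta(n)$.

Assume (3), and let $u\in\mathsf{Ca}_\delta(n)$. Every nonempty interval $(k-u_k,k]$ with $k\le i$ has least element at least $k-\delta(k)+1\ge i-\delta(i)$. So $U_i\subseteq[i-\delta(i),i]$. The latter set has $\delta(i)+1$ elements. One of them, $i-u_i$, lies neither in $(i-u_i,i]$ nor, by (1), in $U_{i-1}$. Hence $|U_i|\le\delta(i)$.

Now suppose (3) fails for some $k<i$. Put $u_k=\delta(k)$ and $u_i=\min\{\delta(i),\,i-k-1\}$, and let all other letters be $0$. Since $i-u_i>k$, the cliff $u$ is a canyon by (1), and $|U_i|=\delta(k)+u_i>\delta(i)$. So $e(u)$ is not an avalanche. ∎

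## 4. The cliff algebras

This section is independent of the preceding proofs.

Let $\delta$ be any range map and $\mathbb K$ a field. For a word $y$, let $r(y)$ be the cliff with letters $\min\{y_i,\delta(i)\}$. The algebra $\mathbf{Cl}_\delta$ has a basis $(F_u)$ indexed by all cliffs, with product
$$F_uF_v=\sum_{y:\ r(y)=v,\ uy\text{ a cliff}}F_{uy}.$$
It is graded by length, and the empty word indexes its unit. The product is the graded dual of the coproduct $F_w\mapsto\sum_{w=xy}F_x\otimes F_{r(y)}$, so one is associative exactly when the other is coassociative.

A *valley* of $\delta$ is a triple $i<j<k$ with $\delta(i)>\delta(j)<\delta(k)$. The map $\delta$ is *1-dominated* if $\delta(i)\le\delta(1)$ for all large $i$. A nonempty cliff is *prime* if it is not the concatenation of two nonempty cliffs.

Let $P$ be the set of primes. In the free associative algebra $\mathbb K\langle a_p:p\in P\rangle$, let $R$ be the span of the monomials $a_{p_1}\cdots a_{p_k}$ for which $p_1\cdots p_k$ is not a cliff.

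**Theorem B** ([CG22, Theorems 3.1.1 and 3.2.11]). *The algebra $\mathbf{Cl}_\delta$ is associative if and only if $\delta$ has no valley. In that case $R$ is an ideal, $\mathbf{Cl}_\delta\cong\mathbb K\langle a_p:p\in P\rangle/R$, and the following table holds.*

| Type | $\delta$ | $P$ | $R$ |
|---|---|---|---|
| A | constant | finite | zero |
| B | weakly increasing, not constant | infinite | zero |
| C | not weakly increasing, 1-dominated | finite | nonzero, finitely generated |
| D | not weakly increasing, not 1-dominated | infinite | not finitely generated |

*For valley-free $\delta$, the algebra is free exactly when $\delta$ is weakly increasing, and finitely presented exactly when $\delta$ is 1-dominated.*

The basis $(E_u)$ below, its product rule and the prime factorization are due to Combe and Giraudo; we include their proofs. Test words like those in Step 1 appear in their work on operads [CG21, Proposition 2.1.1].

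*Proof.* For any word $u$, let $E_u$ be the sum of the $F_w$ over all cliffs $w\ge u$. Then $E_u=0$ if $u$ is not a cliff, and the remaining $E_u$ form a basis by triangularity.

Let $u,v$ be cliffs, and let $xy$ be a cliff with $|x|=|u|$ and $|y|=|v|$. The coefficient of $F_{xy}$ in $E_uE_v$ is $1$ if $x\ge u$ and $r(y)\ge v$, and is $0$ otherwise. Since $v$ is a cliff, $r(y)\ge v$ is equivalent to $y\ge v$. Hence
$$E_uE_v=E_{uv}\qquad\text{for all cliffs }u,v.\tag{4}$$

**Step 1: associativity.** Let $u,v,w$ be cliffs. Prefixes of cliffs are cliffs, so (4) always gives $(E_uE_v)E_w=E_{uvw}$. The product $E_u(E_vE_w)$ equals $E_{uvw}$ if $vw$ is a cliff, and equals $0$ otherwise. So the two differ exactly when $uvw$ is a cliff and $vw$ is not.

In that case some letter $w_t$ satisfies
$$\delta(|v|+t)<w_t\le\min\{\delta(t),\ \delta(|u|+|v|+t)\},$$
which exhibits a valley. Conversely, a valley $i<j<k$ gives such a triple: take $u=0^{k-j}$, $v=0^{j-i}$ and $w=0^{i-1}b$, where $b=\delta(j)+1$.

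From now on $\delta$ has no valley.

**Step 2: the presentation.** A nonempty cliff is prime exactly when none of its proper nonempty suffixes is a cliff. So every nonempty cliff has exactly one prime suffix, namely its shortest nonempty suffix that is a cliff. Removing this suffix repeatedly shows that every cliff factors uniquely into primes.

By (4), the homomorphism $a_p\mapsto E_p$ therefore kills the monomials in $R$ and maps the other monomials bijectively onto the basis $(E_u)$. It is thus surjective with kernel $R$.

Let $I$ be the positive-degree part of $\mathbf{Cl}_\delta$. By (4), the $E_p$ with $p\in P$ give a basis of $I/I^2$. Hence $\mathbf{Cl}_\delta$ is finitely generated exactly when $P$ is finite.

**Step 3: $P$ is finite exactly when $\delta$ is 1-dominated.** Put $c=\delta(1)$. Suppose $\delta(i)\le c$ for all $i>\ell$, where $\ell\ge1$. The last letter of a cliff longer than $\ell$ is then itself a cliff. So primes have length at most $\ell$, and $P$ is finite.

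Otherwise $\delta(i)>c$ for infinitely many $i$. Let $j+1$ be the first such index. As there is no valley, $\delta(i)>c$ for all $i>j$. For $k\ge1$, let $q_k$ be the cliff consisting of $j$ zeros followed by $k$ letters $c+1$. Every proper nonempty suffix of $q_k$ has the letter $c+1$ in a position at most $j$, so it is not a cliff. Thus all the $q_k$ are prime.

**Step 4: the relations.** If $\delta$ is weakly increasing, concatenations of cliffs are cliffs. Then $R=0$ and the algebra is free. With Step 3, this settles types A and B.

Otherwise choose $i$ with $\delta(i)>\delta(i+1)$, and let $v$ be the cliff $0^{i-1}\delta(i)$. The word $0v$ is not a cliff, so $E_0E_v=0$. The algebra has zero divisors, so it is not free and $R\ne0$. Having no valley, $\delta$ is weakly decreasing from $i$ on. So there are $L\ge1$ and $d<\delta(i)$ with $\delta(t)=d$ for all $t>L$.

*Type C.* The ideal $R$ is generated by those of its monomials $a_{p_1}\cdots a_{p_k}$ that have no proper factor in $R$. For such a monomial, $p_1\cdots p_{k-1}$ and $p_2\cdots p_k$ are cliffs. If $k\ge L+2$, the letters of $p_k$ occupy positions beyond $L$ in $p_2\cdots p_k$, so they are at most $d$. Then $p_1\cdots p_k$ is also a cliff, a contradiction. Hence $k\le L+1$. Since $P$ is finite, $R$ is finitely generated.

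*Type D.* Let $\mu\notin R$ be the monomial given by the prime factorization of $v$. For $k\ge L$, the word $q_kv$ has the letter $\delta(i)>d$ beyond position $L$, so $a_{q_k}\mu\in R$. Suppose $R$ had a finite generating set. Choose $k\ge L$ such that $a_{q_k}$ occurs neither in these generators nor in $\mu$. The substitution $a_{q_k}\mapsto1$ fixes the generators, so it maps $R$ into $R$. But it sends $a_{q_k}\mu$ to $\mu\notin R$, a contradiction.

This proves the table and the freeness criterion. The criterion for finite presentation follows from the table and the last sentence of Step 2. ∎
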